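\documentclass[aps,pra,groupedaddress,notitlepage]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Dispersion laws of analog-based ensembles for multifractal models of turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the dispersion laws of analog ensembles for the regularized multifractal random walk, in the limit of a densely sampled phase space. Numerical studies found that the volume of the successors at delay $\tau$ is a power $\alpha(\tau)$ of the volume of the analogs, and proposed $\alpha\approx0.27\sqrt{c_2}\log(T/\tau)$, where $c_2$ is the intermittency coefficient and $T$ the integral scale. We prove that in the inertial domain $\alpha$ is asymptotically an explicit function of the embedding dimension $p$, of $\rho=\log(T/\tau)/\log(T/\tau_K)$ and of $g=c_2\log(T/\tau_K)$, where $\tau_K$ is the dissipative scale. This function does not involve the Hurst exponent. It is linear in $c_2$ for small $g$, and for large $g$ it tends to $\min\{p\rho/(p-1),p/2\}$, whatever the value of $c_2>0$. We also prove the observed inertial scaling of the mean dispersion, and show that its dissipative scaling is $\tau^{2p}$ instead of $\tau^2$.
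\end{abstract}

\maketitle

\section{Introduction}

In a smooth chaotic system, the separation of two nearby trajectories stays proportional to its initial value for as long as it is small~\cite{ER}. Turbulent velocity is smooth only below the dissipative scale $\tau_K$. In the inertial domain, between $\tau_K$ and the integral scale $T$, it is rough and intermittent~\cite{Frisch}, and trajectories in rough fields can forget their initial separation~\cite{BGK}. An experiment cannot be restarted from a prescribed state, but one can follow Lorenz~\cite{Lorenz} and compare the futures of similar states, or analogs, found in a long record.

Following work on analog forecasting~\cite{Froge}, Granero-Belinch\'on~\cite{GB1} applied this idea to a wind tunnel signal, a regularized fractional Brownian motion (r-fBm) and a regularized multifractal random walk (r-MRW). He measured the volume $\delta_a$ of an ensemble of analogs and the volume $\delta_s$ of their successors after a delay $\tau$. The mean of $\delta_s$ followed the second-order structure function, and
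\begin{equation}\label{eq:law}
\delta_s\sim\delta_a^{\alpha(\tau)},
\end{equation}
with $\alpha>0$ in the inertial domain only for the intermittent signals. The influence of the Reynolds number, the embedding dimension $p$, the Hurst exponent $H$ and the intermittency coefficient $c_2$ was left open. A later numerical study~\cite{GB2}, at $T/\tau_K=470$, found no visible effect of $H$ on the inertial values of $\alpha$ and proposed, for $p=3$,
\begin{equation}\label{eq:fit}
\alpha(\tau)\approx0.27\sqrt{c_2}\,\log(T/\tau).
\end{equation}
Granero-Belinch\'on, Bourgoin and Dubrulle~\cite{GBD} then observed in experimental data that the growth exponent of $\delta_s$ in time decreases roughly linearly with $\log\delta_a$. To our knowledge, (\ref{eq:law}) and (\ref{eq:fit}) have remained empirical.

The closest theory comes from finance. Sornette, Malevergne and Muzy~\cite{SMM} computed the mean future volatility of a multifractal random walk given its present volatility. The ratio of logarithms that we call $\rho$ comes from the same Gaussian regression as in their calculation. Duchon, Robert and Vargas~\cite{DRV} conditioned on the past of the log-volatility. Analogs, however, share only $p$ values of the signal, and the volatility is hidden. One has to find how much of it these values reveal, and how it controls the density of states.

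We solve this problem for the r-MRW used in~\cite{GB1,GB2}, with a dense database. There are three results:
\begin{itemize}
\item In the inertial domain, $\alpha(\tau)$ is asymptotically equal to an explicit function $A_p(\rho,g)$ with no adjustable constant, where
\begin{equation}\label{eq:rhog}
\rho=\frac{\log(T/\tau)}{\log(T/\tau_K)},\qquad g=c_2\log(T/\tau_K).
\end{equation}
\item For large $g$, the power law (\ref{eq:law}) holds with a logarithmic scatter that is negligible against the spread of $\log\delta_a$. Its exponent is $\min\{p\rho/(p-1),p/2\}$, independently of $c_2$ and $H$. Thus (\ref{eq:fit}) can only describe a crossover.
\item The mean of $\delta_s$ scales as $\tau^{2H}$ in the inertial domain and as $\tau^{2p}$ in the dissipative domain.
\end{itemize}

Sections~\ref{sec:method} and~\ref{sec:model} define the ensembles and the processes, and section~\ref{sec:dense} takes the dense-database limit. Section~\ref{sec:results} states the results and section~\ref{sec:disc} discusses them. The proofs are in the appendices.

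\section{Analog-based ensembles in the reconstructed phase space}\label{sec:method}

Let $X$ be a stationary process sampled with step $dt$. Its state in the Takens embedding~\cite{Takens} of dimension $p\ge2$ is
\begin{equation}
Z=\big(X(0),X(-dt),\dots,X(-(p-1)dt)\big).
\end{equation}
We use the construction of~\cite{GB1}, with scalar successors. One realization, the database, contains $N_D$ states. An independent one, the measure, supplies $N_M$ targets. The analogs of a target are its $k$ nearest Euclidean neighbors in the database. Their volume $\delta_a$ is the determinant of their covariance matrix raised to the power $1/p$. The volume $\delta_s$ is the variance of the $k$ values taken by $X$ a time $\tau$ after the analogs, where $\tau\in[dt,T]$ is a multiple of $dt$.

We write $\langle\delta_s\rangle$ for the average over targets, and we define $\alpha(\tau)$ as the least-squares slope of $\log\delta_s$ against $\log\delta_a$ over the targets.

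It is convenient to set $d=p-1$ and to describe a state by its value and its increments,
\begin{equation}
x=X(0),\qquad D=\big(X(-j\,dt)-X(0)\big)_{1\le j\le d}.
\end{equation}
The map $Z\mapsto(x,D)$ preserves volume.

\section{Scale-invariant stochastic processes}\label{sec:model}

We take $T$ as the unit of time and write $\eta=\tau_K/T$, $L=\log(1/\eta)$ and $\gamma=2\sqrt{c_2}$, so that $\gamma^2L=4g$. The sampling step is $dt=\theta\eta$ with $\theta\in(0,1]$ fixed. The r-MRW~\cite{RV08,GB1} is
\begin{equation}\label{eq:model}
X(t)=\int\phi(t-s)\sqrt{m(s)}\,W(ds),\qquad
\phi(t)=e^{-t^2/2}(t^2+\eta^2)^{\beta},\qquad
m(s)=e^{\gamma Y(s)-\gamma^2K(0)/2},
\end{equation}
with $\beta=(2H-1)/4$. Here $W$ is a Gaussian white noise, and $Y$ is an independent, continuous, centered, stationary Gaussian process. Its covariance $K$ tends to zero at infinity and satisfies
\begin{equation}\label{eq:K}
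|K(s)-\ell(|s|\vee\eta)|\le K_0,\qquad \ell(r)=\max\{0,\log(1/r)\},
\end{equation}
for a fixed $K_0\ge1$. The symbols $\vee$ and $\wedge$ denote maximum and minimum. The r-fBm is the case $c_2=0$.

We assume throughout that
\begin{equation}\label{eq:hyp}
H\in(0,1)\setminus\{1/2\},\qquad 0\le\gamma\le\gamma_*,\qquad\gamma_*^2<\min\{2H,1-H\}.
\end{equation}
For $H=1/3$ this allows every $c_2<1/6$, including the turbulent value $0.025$. At $H=1/2$ the kernel $\phi$ has no power-law part.

Unless stated otherwise, the positive constants $c,C$ and the bounds $O(\cdot)$ depend only on $H,p,\theta,K_0,\gamma_*$, and $L$ exceeds such a constant. The symbol $\asymp$ means equality up to such constant factors, and $\|\cdot\|_n$ is the $L^n$ norm of a random variable.

\section{Dense-database limit of the ensemble generation}\label{sec:dense}

Let $f$ be the probability density of $Z$, and let $V_\tau(z)=\Var(X(\tau)\,|\,Z=z)$. The dense limit consists in taking $N_D\to\infty$ with $k/N_D\to\kappa$, then $N_M\to\infty$, then $\kappa\to0$. It is classical that neighbor distances measure the local density~\cite{LQ,Platzer}. We need a version that also controls the regression slope.

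\begin{proposition}\label{prop:dense}
In the dense limit, the distribution of $(\kappa^{-2/p}\delta_a,\delta_s)$ over the targets converges to that of $(C_pf(Z)^{-2/p},V_\tau(Z))$, where $C_p$ depends only on $p$. The mean dispersion and the slope converge to
\begin{equation}\label{eq:alpha}
\langle\delta_s\rangle=\E V_\tau(Z),\qquad
\alpha(\tau)=-\frac p2\,\frac{\Cov(\log V_\tau(Z),\log f(Z))}{\Var(\log f(Z))}.
\end{equation}
\end{proposition}

From now on we work in this limit, with $\delta_a=f(Z)^{-2/p}$ and $\delta_s=V_\tau(Z)$.

For a Gaussian process $V_\tau$ is constant. The r-fBm therefore has $\alpha(\tau)=0$ exactly, even for $\tau<\tau_K$. The small positive dissipative exponent, tentatively attributed to chaos in~\cite{GB1}, disappears as the database becomes dense.

\section{Results}\label{sec:results}

\subsection{Dependence on time}

\begin{theorem}\label{th:mean}
With constants that do not depend on $\theta$,
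\begin{equation}
\langle\delta_s\rangle\asymp
\begin{cases}
\eta^{2H}(\tau/\eta)^{2p}&\text{for } dt\le\tau\le\eta,\\
\tau^{2H}&\text{for }\eta\le\tau\le1.
\end{cases}
\end{equation}
\end{theorem}

The second line proves the inertial law of~\cite{GB1,GB2}. The first line differs from the $\tau^2$ law of the structure function. Exact analogs share an interpolating polynomial of degree $p-1$, and only the remainder of the interpolation disperses.

\subsection{Dependence on the initial separation}

Let $\omega$ be a centered Gaussian variable of variance $g$, and let $G$ be an independent standard Gaussian vector in $\mathbb R^d$. Define
\begin{equation}
\Theta_b(r)=\E\exp\Big(-b\omega-\tfrac12r^2e^{-2\omega}\Big),\qquad R=e^\omega|G|,\qquad
\mathcal I=-\log\Theta_d(R),\qquad\mathcal J=\log\frac{\Theta_{d-2\rho}(R)}{\Theta_d(R)},
\end{equation}
and
\begin{equation}\label{eq:A}
A_p(\rho,g)=\frac{p\,\Cov(\mathcal I,\mathcal J)}{1+2\Var\mathcal I}.
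\end{equation}
Our main result identifies this function with the dispersion exponent.

\begin{theorem}\label{th:main}
As $\min\{\tau/\tau_K,T/\tau\}\to\infty$,
\begin{equation}
\alpha(\tau)-A_p(\rho,g)\longrightarrow0,
\end{equation}
uniformly in $\gamma\in[0,\gamma_*]$ and in the covariances satisfying (\ref{eq:K}).
\end{theorem}

The Hurst exponent, the sampling ratio and the details of $K$ all drop out. The intermittency coefficient enters only through $g$.

A least-squares slope exists for any cloud of points. The next theorem shows that, for large $g$, the cloud does concentrate along a line. Put
\begin{equation}
a=\min\{2\rho,d\},\qquad y=\log(|D|/\eta^H)+g,\qquad
\alpha_\infty=\frac{pa}{2d}=\min\Big\{\frac{p\rho}{p-1},\frac p2\Big\}.
\end{equation}

\begin{theorem}\label{th:large}
There is a constant $g_0\ge2$ such that the following holds for $g\ge g_0$ and $\eta\le\tau\le1$. The variable $y$ is within $O(1)$, in $L^2$, of a centered Gaussian variable of variance $g+O(1)$, and
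\begin{align}
\big\|\log\delta_a-\tfrac{2d}{p}\,(y-g+H\log\eta)\big\|_2&\le C\log g,\label{eq:da}\\
\big\|\log(\delta_s/\tau^{2H})-ay+a(2\rho-a/2)g\big\|_2&\le C\log g.\label{eq:ds}
\end{align}
Hence $\log\delta_a$ has standard deviation $(2d/p)\sqrt g+O(\log g)$, while $\log(\delta_s/\delta_a^{\alpha_\infty})$ has standard deviation $O(\log g)$, and
\begin{equation}\label{eq:rate}
|\alpha(\tau)-\alpha_\infty|\le C\,\frac{\log g}{\sqrt g}.
\end{equation}
\end{theorem}

For the usual choice $p=3$ and any fixed admissible $c_2>0$, this gives, at large Reynolds number,
\begin{equation}
\alpha(\tau)=\frac32\,\frac{\log(T/\tau)}{\log(T/\tau_K)}+o(1).
\end{equation}
For $p=2$, the limiting exponent has a plateau at $1$ for all $\tau_K\le\tau\le\sqrt{T\tau_K}$. A single increment can be small by accident in a very active region, and such analogs then dominate the variance of the successors.

\begin{proposition}\label{prop:A}
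The function $A_p$ is continuous on $[0,1]\times[0,\infty)$. It vanishes if $\rho g=0$ and is strictly increasing in $\rho$ if $g>0$. Uniformly in $\rho$,
\begin{equation}\label{eq:ends}
A_p(\rho,g)=
\begin{cases}
2(p-1)\rho g+O(g^2)&\text{as }g\to0,\\
\alpha_\infty+O(g^{-1/2}\log g)&\text{as }g\to\infty.
\end{cases}
\end{equation}
\end{proposition}

References~\cite{GB2,GBD} measure volumes by mean squared pairwise distances and use $p$-dimensional successors. Theorem~\ref{th:main}, and Theorem~\ref{th:large} for $\tau\ge p\tau_K$, also hold with that convention (appendix~\ref{app:cross}).

\section{Discussion}\label{sec:disc}

The dependence of $\delta_s$ on $\delta_a$ survives when the distance between analogs tends to zero. In this model it is therefore not an amplification of the initial error. Both volumes respond to the hidden local activity. The variance $g$ of the log-activity decides whether $p-1$ increments are enough to detect it.

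For small $g$, (\ref{eq:ends}) gives $A_p\approx2(p-1)c_2\log(T/\tau)$. This equals $\frac{p-1}{2}\log(F/3)$, where $F=3(T/\tau)^{4c_2}$ is the log-normal flatness, and it quantifies the similarity between $\alpha$ and $\log F$ noted in~\cite{GB1}. For large $g$ the similarity ends: $\alpha$ still detects intermittency but no longer measures it.

The square-root law (\ref{eq:fit}) holds in neither limit. It was fitted for $0.154\le g\le0.615$, between the two. At these endpoints and $\rho=1$, the fit gives $0.26$ and $0.53$. A rough hand evaluation of (\ref{eq:A}), described in appendix~\ref{app:A}, gives $0.33$ and $0.65$. These values are about a quarter higher, but they also double when $c_2$ is multiplied by four, which suggests the origin of the apparent square root. This comparison has no error control and is not one of the proved results.

For $p\ge3$, the leading terms of (\ref{eq:da}) and (\ref{eq:ds}) give $\log\delta_s$ a slope in $\log\tau$ equal to
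\begin{equation}
2H+4c_2\rho-\frac{p}{p-1}\,\frac{\log\delta_a-\langle\log\delta_a\rangle}{\log(T/\tau_K)}.
\end{equation}
It decreases linearly with $\log\delta_a$, which is the form observed in~\cite{GBD}.

The theorems concern the process (\ref{eq:model}), not experimental turbulence. The database is made dense before the Reynolds number is increased, and we give no convergence rate in $N_D$ or in Theorem~\ref{th:main}. Corrections from finite databases and from short inertial domains remain to be computed.

\appendix

\section{Conditional variances and mean dispersion}\label{app:var}

Given $Y$, the process $X$ is Gaussian, and a linear combination of its values with kernel $u$ has variance $\int u^2m$.

\subsection{Kernels and coarse-grained activity}

The increment $\Delta_r=X(r)-X(0)$ has kernel $u_r(s)=\phi(r-s)-\phi(-s)$. Let $w(v)=1+|v|^{2H-1}+|v-1|^{2H-1}$ for $|v|\le2$, and $w(v)=|v|^{2H-3}$ otherwise. For $dt\le|r|\le p$,
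\begin{equation}\label{eq:ker}
u_r(s)^2\le C|r|^{2H-1}w(s/r),\qquad\phi(s)^2\le Cw(s).
\end{equation}
For $|s|\le2|r|$ this follows by bounding the two terms of $u_r$ separately. For $|s|>2|r|$ it follows from $|\phi'(s)|\le C|s|^{H-3/2}$. If $|r|\ge\eta$, the constant is independent of $\theta$. Note that
\begin{equation}\label{eq:wint}
\int w(v)|v|^b\,dv<\infty\qquad\text{for }-(2H\wedge1)<b<2-2H.
\end{equation}

For $r\in[\eta,1]$, let $Y_r$ be the average of $Y$ over $[2r,3r]$, and put $m_r=\exp(\gamma Y_r-\gamma^2\ell(r)/2)$. Averaging (\ref{eq:K}) gives
\begin{equation}\label{eq:cov}
\Cov(Y(s),Y_r)=\ell(|s|\vee r)+O(1),\qquad\Cov(Y_r,Y_{r'})=\ell(r\vee r')+O(1).
\end{equation}

We use two known facts. The first is the Cameron--Martin formula: if $\xi$ is a Gaussian linear functional of $Y$, weighting the law by $e^\xi/\E e^\xi$ shifts $Y$ by $\Cov(Y(\cdot),\xi)$.

The second follows from the finiteness of the negative moments of multiplicative chaos~\cite[Prop.~3.6]{RV10} and Kahane's convexity inequality~\cite{Kahane}. Let $\Xi$ be a continuous centered Gaussian field on an interval $J$ of length at most one, with $\E\,\Xi(u)\Xi(u')\le\ell(|u-u'|\vee\varepsilon)+C$ for some $\varepsilon\in(0,1]$. Then, for every $n>0$,
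\begin{equation}\label{eq:neg}
\E\Big(\int_Je^{\Xi(u)-\E\Xi(u)^2/2}\,du\Big)^{-n}\le C',
\end{equation}
where $C'$ depends only on $n$, $C$ and $|J|$.

\subsection{A lower bound on conditional variances}

We denote divided differences by $X[t_0,\dots,t_j]$.

\begin{lemma}\label{lem:nd}
For each $r\in[\eta,1]$ there is a functional $\zeta_r(Y)\in(0,1]$ such that, for all distinct $t_0,\dots,t_p\in[-pr,r]$ and all $b\in\mathbb R^{p+1}$,
\begin{equation}\label{eq:nd}
\Var\Big(\sum_{j=0}^pb_jr^jX[t_0,\dots,t_j]\,\Big|\,Y\Big)\ge r^{2H}m_r\zeta_r|b|^2.
\end{equation}
It satisfies $\E\zeta_r^{-n}\le C_n$ for all $n$, independently of $\theta$. Adding a function $h$ to $Y$ changes $\log\zeta_r$ by at most $\gamma$ times the oscillation of $h$ on $[2r,3r]$.
\end{lemma}

\begin{proof}
Take $|b|=1$. Put $\varepsilon=\eta/r$, $v_j=t_j/r$ and $\Phi(u)=e^{-r^2u^2/2}(u^2+\varepsilon^2)^\beta$. Let $\Phi_j(u)$ be the divided difference of $v\mapsto\Phi(u-v)$ at $v_0,\dots,v_j$, and let $P=\sum b_j\Phi_j$. The left side of (\ref{eq:nd}) is at least $r^{2H}\int_2^3P(u)^2m(ru)\,du$.

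The function $P$ is jointly continuous in $u\in[2,3]$ and in its parameters, on the compact set where $(r,\varepsilon)\in[0,1]^2$, $v_j\in[-p,1]$ and $|b|=1$. Coincident nodes are allowed here. We claim that $P$ never vanishes identically on $[2,3]$.

Indeed, $P$ is a nontrivial combination of derivatives $\Phi^{(i)}(u-v)$ at the distinct nodes $v$. It continues analytically to $\{\operatorname{Re}u>1\}\cup\{\operatorname{Im}u>\varepsilon\}$. Choose a node $v$ that occurs in the combination, and let $u\to v+\mathrm i\varepsilon$ from above. Then $|\Phi^{(i)}(u-v)|$ is of exact order $|u-v-\mathrm i\varepsilon|^{\beta'-i}$, where $\beta'=\beta$ if $\varepsilon>0$ and $\beta'=2\beta$ if $\varepsilon=0$. In both cases $0<|\beta'|<1/2$. In $P'$, the highest derivative at $v$ therefore diverges faster than all other terms, which proves the claim.

By compactness and uniform continuity, there is a fixed finite partition of $[2,3]$ into intervals $J$ such that $P^2\ge c$ on at least one of them. Thus (\ref{eq:nd}) holds with
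\[
\zeta_r=1\wedge\Big(c\min_J\int_J\frac{m(ru)}{m_r}\,du\Big).
\]
The integrand is a deterministic multiple of $e^{\Xi(u)}$, where $\Xi(u)=\gamma(Y(ru)-Y_r)$. This gives the statement about $h$. By (\ref{eq:K}) and (\ref{eq:cov}), $\Xi$ has covariance $\gamma^2\ell(|u-u'|\vee\varepsilon)+O(1)$, and the integrand equals $e^{\Xi-\E\Xi^2/2+O(1)}$. Since $\gamma<1$, (\ref{eq:neg}) gives the negative moments.
\end{proof}

Let $\Gamma$ and $n(\cdot|Y)$ be the covariance matrix and the density of $(x,D)$ given $Y$. Let $\Sigma_\tau=\Var(X(\tau)|Z,Y)$, which depends only on $Y$.

Take $t_j=-j\,dt$ for $j\le d$. When a linear form in $(x,D)$ is written in divided differences, $b_0$ is the coefficient of $x$. For $r=\eta$, the vector $(b_1,\dots,b_d)$ is a fixed invertible linear image of the coefficients of $D$. Averaging (\ref{eq:nd}) at $r=1$ and at $r=\eta$ gives the matrix inequality
\begin{equation}\label{eq:Gam}
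\Gamma\ge c\operatorname{diag}\big(m_1\zeta_1,\ \eta^{2H}m_\eta\zeta_\eta I_d\big).
\end{equation}

By Newton's interpolation formula, $X(\tau)$ is a linear function of $Z$ plus $\Pi\,X[t_0,\dots,t_d,\tau]$, where $\Pi=\prod_{j=0}^d(\tau+j\,dt)$ lies between $\tau^p$ and $(p\tau)^p$. With $t_p=\tau$ and $r=\tau\vee\eta$, (\ref{eq:nd}) gives
\begin{equation}\label{eq:Sig}
\Sigma_\tau\ge r^{2H}(\tau/r)^{2p}m_r\zeta_r.
\end{equation}
Finally, the law of total variance gives
\begin{equation}\label{eq:tot}
V_\tau(z)\ge\E[\Sigma_\tau|Z=z]=\frac{\E[\Sigma_\tau\,n(z|Y)]}{f(z)}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:mean}}

By (\ref{eq:cov}), $\E m_r\asymp1$, and weighting by $m_r$ shifts $Y$ by a function of bounded oscillation on $[2r,3r]$. Hence
\begin{equation}\label{eq:mz}
\E[m_r\zeta_r]\ge c\,\E\zeta_r\ge c.
\end{equation}
Together with (\ref{eq:Sig}) and (\ref{eq:tot}), this gives both lower bounds.

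For $\tau\ge\eta$, (\ref{eq:ker}) gives $\E V_\tau\le\E\Delta_\tau^2\le C\tau^{2H}$. For $\tau\le\eta$, we have $\E V_\tau\le\Pi^2\,\E X[t_0,\dots,t_d,\tau]^2$. The kernel of this divided difference is an average of translates of $\phi^{(p)}/p!$. Since $|\phi^{(p)}(s)|\le C(s^2+\eta^2)^{\beta-p/2}$, its squared $L^2$ norm is at most $C\eta^{2H-2p}$. \qed

\section{Convergence of the ensembles}

Let $\hat f$ be the density of $\hat Z=(x,\eta^{-H}D)$, and let $\hat V(z)=\tau^{-2H}\Var(X(\tau)|\hat Z=z)$.

\begin{lemma}\label{lem:bd}
Suppose that $g\le g_1$. Then $\hat f$ and the first two conditional moments of $\Delta_\tau$ given $\hat Z=z$ are continuous in $z$. With constants that also depend on $g_1$, the vector $\hat Z$ has bounded moments of every order, and
\[
|\log\hat f(z)|,\quad|\log\hat V(z)|,\quad\log\E[\tau^{-2H}\Delta_\tau^2|\hat Z=z]\quad\text{are at most}\quad C(1+|z|^2).
\]
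\end{lemma}

\begin{proof}
The variables $m(s)$ and $m_r^{-1}$ have bounded moments of every order. Let $\hat\Gamma=\Cov(\hat Z|Y)$. By Minkowski's inequality, (\ref{eq:ker}), (\ref{eq:Gam}) and (\ref{eq:Sig}), the same is true of
\[
\|\hat\Gamma\|,\qquad\|\hat\Gamma^{-1}\|,\qquad\tau^{-2H}\Var(\Delta_\tau|Y),\qquad\tau^{2H}/\Sigma_\tau.
\]
Restrict to an event of probability at least $1/2$ on which these four variables are bounded. Using (\ref{eq:tot}), we find that $\hat f$ and $\hat V\hat f$ are at least $ce^{-C|z|^2}$.

With $\chi^2=z^{\mathsf T}\hat\Gamma^{-1}z$, Gaussian regression gives $\E[\Delta_\tau^2|\hat Z=z,Y]\le(1+\chi^2)\Var(\Delta_\tau|Y)$. As $(1+\chi^2)e^{-\chi^2/2}\le2$, both $\hat f$ and $\hat f\,\E[\tau^{-2H}\Delta_\tau^2|\hat Z=z]$ are at most $C$. The stated bounds follow, and dominated convergence gives the continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
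All parameters are fixed here, and constants may depend on them. The Gaussian pair $(Y,W)$ is mixing because its covariances decay, so the sampled process is ergodic.

Let $B$ be the ball centered at a target $z$ with $\mathbb P(Z\in B)=\kappa\le1/2$. Its radius $r_B$ is unique because $f>0$. By the ergodic theorem, the distance to the $k$th neighbor tends to $r_B$, and the two volumes tend to
\[
\delta_a^\kappa(z)=\det\Cov(Z|Z\in B)^{1/p},\qquad\delta_s^\kappa(z)=\Var(X(\tau)|Z\in B).
\]
Averages over targets then tend to expectations over $Z$.

As $\kappa\to0$, continuity gives $\kappa\sim f(z)|B|$, $\Cov(Z|Z\in B)\sim r_B^2I_p/(p+2)$ and $\delta_s^\kappa(z)\to V_\tau(z)$. This proves the convergence in distribution.

Since $r_B\le|z|+C$, Lemma~\ref{lem:bd} bounds $|\log f|$, $|\log V_\tau|$ and $\log\E[X(\tau)^2|Z=\cdot\,]$ on $B$ by $M=C(1+|z|^2)$. Hence $|\log(\kappa/|B|)|\le M$, and $\Cov(Z|Z\in B)$ is within factors $e^{\pm2M}$ of $r_B^2I_p/(p+2)$. Also
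\[
\inf_BV_\tau\le\delta_s^\kappa(z)\le\E[X(\tau)^2|Z\in B].
\]
Thus $\log(\kappa^{-2/p}\delta_a^\kappa)$ and $\log\delta_s^\kappa$ are $O(1+|z|^2)$. They converge in $L^2$, and so the slope converges. Its denominator does not vanish, since $f$ is not constant.

Finally, $\delta_s^\kappa$ is dominated by the centered maximal function of $\E[X(\tau)^2|Z=\cdot\,]$ with respect to the law of $Z$. This maximal operator is bounded on $L^2$ for every Radon measure on $\mathbb R^p$~\cite[Thm.~2.19]{Mattila}, so the means converge too.
\end{proof}

\section{Power law at large $g$}\label{app:large}

We prove Theorem~\ref{th:large}. Let $g\ge2$ and $\eta\le\tau\le1$. We write $O_*(1)$ for a random variable whose moment of each order is bounded by a constant. If $U>0$ and $\E U\le C$, Markov's inequality gives $\log U\le O_*(1)$. The use of this remark on likelihood ratios is familiar in information theory~\cite{AC}.

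\subsection{The increments reveal the activity}

For $0\le b\le1$ and $r\in[\eta,1]$, we claim that
\begin{equation}\label{eq:tilt}
\E\big[m(s)(m_\eta\zeta_\eta)^{-b}\big]\le Ce^{2gb(1+b)-b\gamma^2\ell(r)}(1+|s|/r)^{\gamma^2}.
\end{equation}
By (\ref{eq:cov}), $\log\E[m(s)m_\eta^{-b}]=2gb(1+b)-b\gamma^2\ell(|s|\vee\eta)+O(1)$, and $\ell(|s|\vee\eta)\ge\ell(r)-\log(1+|s|/r)$. Weighting by $m(s)m_\eta^{-b}$ shifts $Y$ by $\gamma K(\cdot-s)-b\gamma\Cov(Y(\cdot),Y_\eta)$, which has bounded oscillation on $[2\eta,3\eta]$. The factor $\zeta_\eta^{-b}$ thus costs only a constant, and (\ref{eq:tilt}) follows.

Taking $b=1$ and $r=\eta$, and using (\ref{eq:ker}) and (\ref{eq:wint}), we get $\E[|D|^2/(\eta^{2H}m_\eta)]\le C$. Conversely, by (\ref{eq:Gam}), $|D|^2\ge c\eta^{2H}m_\eta\zeta_\eta|G|^2$, where $G=\Cov(D|Y)^{-1/2}D$ is a standard Gaussian vector independent of $Y$. Therefore
\begin{equation}\label{eq:y}
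\log|D|^2=\log(\eta^{2H}m_\eta)+O_*(1),\qquad\text{that is,}\qquad y=\tfrac12\gamma Y_\eta+O_*(1).
\end{equation}
This is the first assertion of the theorem. In particular $y/\sqrt g=O_*(1)$.

\subsection{Volume of the analogs}

Since $\E[f(Z)/n(Z|Y)]=1$, (\ref{eq:Gam}) and (\ref{eq:y}) give
\begin{equation}\label{eq:fup}
\log f(Z)\le-\tfrac12\log\det\Gamma+O_*(1)\le-d\log|D|+O_*(1).
\end{equation}
For a suitable $c$ depending only on $d$, the function
\[
q(x,D)=\frac{c}{(1+x^2)\,|D|^d\sqrt g\,(1+y^2/g)}
\]
is a probability density. Since $\E[q(Z)/f(Z)]=1$, we obtain $\log f(Z)\ge-d\log|D|-\frac12\log g-O_*(1)$. This proves (\ref{eq:da}).

\subsection{Upper bound on the volume of the successors}

Put $a'=a(1-1/(2g))$, so that $a'\le2$ and $d-a'\ge1/(2g)$. Gaussian regression gives $\E[\Delta_\tau^2|D,Y]\le(1+|G|^2)\int u_\tau^2m$. Moreover $\E[(1+|G|^2)|G|^{-a'}]\le Cg$. Using (\ref{eq:tilt}) with $b=a'/2$ and $r=\tau$, we find
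\[
\E\big[V_\tau(Z)(|D|/\eta^H)^{-a'}\big]\le Cg\int u_\tau(s)^2\,\E\big[m(s)(m_\eta\zeta_\eta)^{-a'/2}\big]ds
\le Cg\,\tau^{2H}e^{g(a'+a'^2/2-2a'\rho)}.
\]
Since $|D|/\eta^H=e^{y-g}$ and $|a-a'|\le1/g$, it follows that
\begin{equation}\label{eq:Vup}
\log(V_\tau(Z)/\tau^{2H})\le ay-a(2\rho-a/2)g+\log g+O_*(1).
\end{equation}

\subsection{Lower bound on the volume of the successors}

We bound (\ref{eq:tot}) with the Gibbs variational inequality. If a field $\tilde Y$ has relative entropy $\mathcal K$ with respect to $Y$, Jensen's inequality gives
\begin{equation}\label{eq:Gibbs}
\log\big(V_\tau(z)f(z)\big)\ge\E\log\Sigma_\tau(\tilde Y)+\E\log n(z|\tilde Y)-\mathcal K.
\end{equation}
A tilde will mark any functional evaluated at $\tilde Y$.

\emph{Choice of the field.} Fix $\epsilon>0$ with $\gamma_*^2+2\epsilon<\min\{2H,1-H\}$. Fix a state $z=(x,D)$ with $|y|\le\epsilon L$, and set $\nu=2\rho-a$ and $y_*=y+\nu g$. Let
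\[
\Lambda=\Var Y_\eta,\qquad\lambda(s)=\Cov(Y(s),Y_\eta)/\Lambda,\qquad Y'=Y-\lambda Y_\eta,\qquad h(s)=\gamma\Cov(Y'(s),Y'_\tau).
\]
The field $Y'$ is independent of $Y_\eta$. We take
\[
\tilde Y=Y'+h+\lambda\,\big(2y_*/\gamma+Y_\eta/\sqrt g\big).
\]
With $\sigma=\ell(|s|\vee\eta)/L\in[0,1]$, (\ref{eq:cov}) gives $\Lambda=L+O(1)$ and
\begin{equation}\label{eq:prof}
\lambda(s)=\sigma+O(1/L),\qquad\gamma h(s)=4g(\sigma\wedge\rho-\sigma\rho)+O(1),\qquad\Var Y'_\tau=\rho(1-\rho)L+O(1).
\end{equation}

\emph{Entropy.} The contributions of $Y'$ and $Y_\eta$ add up to
\begin{align}
\mathcal K&=\frac{\gamma^2}{2}\Var Y'_\tau+\frac{2y_*^2}{\gamma^2\Lambda}+\frac{\log g+g^{-1}-1}{2}\nonumber\\
&\le2g\rho(1-\rho)+\nu y+\tfrac12\nu^2g+\tfrac12\log g+C(1+y^2/g).\label{eq:KL}
\end{align}

\emph{Residual variance.} By (\ref{eq:prof}) and $|y_*|\le CL$, the oscillation of $\gamma(\tilde Y-Y)$ on any interval $[2r,3r]$ is at most $C(1+|Y_\eta|/L)$. So $\tilde\zeta_r$ still has bounded negative moments of every order. Now (\ref{eq:Sig}) and (\ref{eq:prof}) give
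\begin{equation}\label{eq:lS}
\E\log\tilde\Sigma_\tau\ge2H\log\tau+4g\rho(1-\rho)+2\rho y_*-2g\rho-C.
\end{equation}

\emph{Likelihood.} The variables $\log\tilde m_1$ and $\log\tilde m_\eta$ are Gaussian with bounded variances. Their means are $O(1)$ and $2y_*-2g$. Since $\eta^{2H}e^{2y_*-2g}=|D|^2e^{2\nu g}$ and $\nu\ge0$, (\ref{eq:Gam}) gives
\[
\E[z^{\mathsf T}\tilde\Gamma^{-1}z]\le C(1+x^2).
\]
To bound the determinant, note that $\log\E\tilde m(s)=\Psi(\sigma)+O(1)$, where
\[
\Psi(\sigma)=4g(\sigma\wedge\rho-\sigma\rho)+2\sigma y_*-2g\sigma^2.
\]
We have $\Psi(0)=0$ and $\Psi(1)=2y_*-2g$. Because $0\le\nu/2\le\rho$,
\[
\Psi'(\sigma)/L=\gamma^2\big(\mathbf 1_{\sigma<\rho}-\rho+\nu/2-\sigma\big)+2y/L\ \in\ [-2\gamma^2-2\epsilon,\ \gamma^2+2\epsilon].
\]
Integrating from $\sigma=0$ and from $\sigma=1$ gives, respectively,
\[
\E\tilde m(s)\le C\big(1+|s|^{-\gamma^2-2\epsilon}\big),\qquad
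\E\tilde m(s)\le Ce^{2y_*-2g}(1+|s|/\eta)^{2\gamma^2+2\epsilon}.
\]
By (\ref{eq:ker}), (\ref{eq:wint}) and the choice of $\epsilon$, we get $\E\tilde\Gamma_{00}\le C$ and $\E\tilde\Gamma_{jj}\le C|D|^2e^{2\nu g}$ for $1\le j\le d$. The inequalities of Hadamard and Jensen then yield
\begin{equation}\label{eq:ln}
\E\log n(z|\tilde Y)\ge-d\log|D|-d\nu g-C(1+x^2).
\end{equation}

\emph{Conclusion.} Insert (\ref{eq:KL})--(\ref{eq:ln}) in (\ref{eq:Gibbs}), and use the identities $\nu(2\rho-d)=\nu^2$ and $2\rho^2-\nu^2/2=a(2\rho-a/2)$. Combined with (\ref{eq:fup}), this shows that on the event $|y|\le\epsilon L$,
\begin{equation}\label{eq:Vlow}
\log(V_\tau(Z)/\tau^{2H})\ge ay-a(2\rho-a/2)g-\tfrac12\log g-Cx^2-O_*(1).
\end{equation}
The term $x^2$ is bounded in $L^2$, because $\gamma_*^2<2H\wedge1$ implies
\[
\E x^4=3\iint\phi(s)^2\phi(s')^2e^{\gamma^2K(s-s')}\,ds\,ds'\le C\iint w(s)w(s')\big(1+|s-s'|^{-\gamma_*^2}\big)\,ds\,ds'<\infty.
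\]

It remains to treat the event $|y|>\epsilon L$. Since $\|y\|_8\le C\sqrt L$, its probability is at most $CL^{-4}$. By (\ref{eq:Sig}), (\ref{eq:tot}) and Jensen's inequality, we always have $\log(V_\tau(Z)/\tau^{2H})\ge\E[\log(m_\tau\zeta_\tau)|Z]$. This lower bound and $ay-a(2\rho-a/2)g$ both have $L^4$ norm at most $CL$. By H\"older's inequality, their restrictions to the event have bounded $L^2$ norm.

Together with (\ref{eq:Vup}) and (\ref{eq:Vlow}), this proves (\ref{eq:ds}). The standard deviations follow from (\ref{eq:da}), (\ref{eq:ds}) and (\ref{eq:y}). Finally,
\[
\alpha-\alpha_\infty=\frac{\Cov\big(\log(\delta_s/\delta_a^{\alpha_\infty}),\log\delta_a\big)}{\Var(\log\delta_a)},
\]
and the Cauchy--Schwarz inequality gives (\ref{eq:rate}) once $g_0$ is large enough. \qed

\section{Crossover at finite $g$}\label{app:cross}

At finite $g$, the state becomes a log-normal mixture of Gaussians, of the kind introduced by Castaing, Gagne and Hopfinger~\cite{CGH}. Related small-intermittency approximations, at fixed scales, are in~\cite{BKM}.

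\begin{lemma}\label{lem:cross}
Along any sequence with $\tau/\eta\to\infty$, $\tau\to0$, $\rho\to\bar\rho$ and $g\to\bar g<\infty$, we have $\alpha(\tau)\to A_p(\bar\rho,\bar g)$.
\end{lemma}

\begin{proof}
Here $L\to\infty$, so $\gamma\to0$. Let $e_0,\dots,e_p$ be the kernels of the components of $(\hat Z,\tau^{-H}\Delta_\tau)$. Their scales are $r_0=1$, $r_1=\dots=r_d=\eta$ and $r_p=\tau$. This vector has covariance $Q_{ij}=\int e_ie_jm$ given $Y$, and unconditional covariance $\bar Q_{ij}=\int e_ie_j$.

\emph{Limit of the covariance.} Fix $i$ and write $r=r_i$. The expectation $\E[(m(s)-m_r)(m(s')-m_r)]$ is a sum of four exponentials, two with each sign. By (\ref{eq:K}) and (\ref{eq:cov}), their exponents are bounded, and each is within $\gamma^2E(s,s')$ of $\gamma^2\ell(r)$, where
\[
E(s,s')=C+\big|\log(|s-s'|/r)\big|+\log(1+|s|/r)+\log(1+|s'|/r).
\]
The expectation is thus at most $C\gamma^2E$ in absolute value. By the Cauchy--Schwarz inequality and (\ref{eq:ker}),
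\begin{equation}\label{eq:Q}
\E(Q_{ij}-\bar Q_{ij}m_{r_i})^2\le C\gamma^2\,\bar Q_{jj}\Big(\iint e_i(s)^2e_i(s')^2E(s,s')^2\,ds\,ds'\Big)^{1/2}\le C\gamma^2.
\end{equation}

If $r_i/r_j\to0$, then $\bar Q_{ij}\to0$. Indeed, by (\ref{eq:ker}), the integral of $e_i^2$ over $|s|>\sqrt{r_ir_j}$ tends to zero, and so does that of $e_j^2$ over the complement. Along a subsequence, $\bar Q$ therefore tends to a block-diagonal matrix $\operatorname{diag}(Q_x,Q_D,Q_\Delta)$. This matrix is positive definite by (\ref{eq:Gam}), (\ref{eq:Sig}) and (\ref{eq:mz}).

Let $\omega_t=\sqrt{\bar g}\,B_t-\bar gt$, where $B_t$ is a standard Brownian motion. By (\ref{eq:cov}), $(m_1,m_\eta,m_\tau)$ converges in law to $(1,e^{2\omega_1},e^{2\omega_{\bar\rho}})$. By (\ref{eq:Q}), $Q$ converges in law to
\[
Q^\infty=\operatorname{diag}\big(Q_x,\ e^{2\omega_1}Q_D,\ e^{2\omega_{\bar\rho}}Q_\Delta\big).
\]

\emph{Limit of the conditional quantities.} Use Skorokhod's representation to make this convergence almost sure. The corresponding Gaussian densities on $\mathbb R^{p+1}$ then converge in $L^1((1+u_p^2)\,du)$. Their distance is at most $2+Q_{pp}+Q^\infty_{pp}$, which is bounded in $L^2$. Hence the mixtures converge in the same norm.

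Integrating out $u_p$ against $1$, $u_p$ and $u_p^2$ shows that $\hat f$, and its products with the first two conditional moments, converge in $L^1(\mathbb R^p)$. So $\hat Z$ converges in total variation, and $(\log\hat f,\log\hat V)$ converges in measure under the limiting law. The pair $(\log\hat f(\hat Z),\log\hat V(\hat Z))$ therefore converges in law. By Lemma~\ref{lem:bd}, its second moments converge too.

\emph{Identification.} A linear change of coordinates adds only constants to these logarithms. We may thus take the limiting state to be $(G_0,e^{\omega_1}G)$, with $G_0$ an independent standard normal variable. A further rescaling replaces $\omega_1$ by its centered version $\omega$.

The density at this state is proportional to $e^{-G_0^2/2}\Theta_d(R)$. The conditional mean of the increment is zero, and $\E[e^{2\omega_{\bar\rho}}|\omega]$ is proportional to $e^{2\bar\rho\omega}$. By Bayes' formula, the conditional variance is proportional to $\Theta_{d-2\bar\rho}(R)/\Theta_d(R)$. Up to constants, $(-\log\hat f,\log\hat V)$ thus tends to $(G_0^2/2+\mathcal I,\mathcal J)$. Since $\Var(G_0^2/2)=1/2$, (\ref{eq:alpha}) tends to (\ref{eq:A}). This limit does not depend on the subsequence.
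\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
From any admissible sequence of parameters, extract a subsequence with $\rho\to\bar\rho$ and $g\to\bar g\in[0,\infty]$. If $\bar g<\infty$, use Lemma~\ref{lem:cross} and the continuity of $A_p$. If $\bar g=\infty$, use (\ref{eq:rate}) and the second line of (\ref{eq:ends}). Both properties of $A_p$ are proved in appendix~\ref{app:A}. In each case $\alpha-A_p\to0$, which gives the uniform statement.
\end{proof}

With the convention of~\cite{GB2,GBD}, volumes are asymptotically twice the traces of the covariance matrices. The proof of Proposition~\ref{prop:dense} then gives the same $\delta_a$ up to a constant factor, and $\delta_s=2\sum_{j=0}^dV_{\tau-j\,dt}(Z)$. For $\tau\ge p\eta$, the values of $\rho$ for these delays differ by $O(1/L)$. Each term therefore satisfies (\ref{eq:ds}) with the same centering, and so does the sum. In Lemma~\ref{lem:cross}, the normalized terms tend to constant multiples of one function. Both theorems thus carry over.

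\section{Properties of the crossover function}\label{app:A}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Write $\omega=t\xi$, where $t^2=g$ and $\xi$ is standard normal. Then $\Theta_b(R)$ is the average of $e^\varphi$ over an independent copy $\xi'$ of $\xi$, with
\[
\varphi=-bt\xi'-\tfrac12|G|^2e^{2t(\xi-\xi')}.
\]
The derivatives of $\log\Theta_b(R)$ in $(b,t)$ are polynomials in averages of products of derivatives of $\varphi$, taken under the law of $\xi'$ weighted by $e^\varphi$. For $b=d$, this weighted law is the conditional law of $\xi$ given $R$. For other $b$, it is that conditional law weighted by $e^{(d-b)t\xi'}$. The inequalities of Jensen and H\"older therefore bound all these derivatives in every $L^n$, locally uniformly in $(b,t)$. So $A_p$ is smooth in $(\rho,t)$, and it is even in $t$.

At fixed $r$, Taylor expansion gives
\[
\log\Theta_b(r)=-\tfrac12r^2+\tfrac12g\big[(r^2-b)^2-2r^2\big]+O(g^2).
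\]
Hence, in $L^2$, $\mathcal I=|G|^2/2+O(t)$ and $\mathcal J=2\rho g|G|^2+\text{const}+O(t^3)$. Since $\Var|G|^2=2d$, we get $A_p=2d\rho g+O(t^3)$. Evenness improves the error to $O(g^2)$.

If $\rho g=0$, then $\mathcal J=0$. If $g>0$, then $\partial_\rho\mathcal J$ is twice the mean of the Gaussian law of $\omega$ weighted by $\exp(-(d-2\rho)\omega-r^2e^{-2\omega}/2)$, evaluated at $r=R$. Increasing $r$ multiplies this weight by a strictly increasing function of $\omega$. Thus $\partial_\rho\mathcal J$ is strictly increasing in $R$. So is $\mathcal I$, and their covariance is positive.

Finally, by Lemma~\ref{lem:cross}, $A_p(\rho,g)$ is a limit of exponents $\alpha(\tau)$ of processes with that value of $g$. The uniform bound (\ref{eq:rate}) passes to this limit.
\end{proof}

We end with the hand estimate quoted in section~\ref{sec:disc}, on which no proof relies. For $p=3$, $\Theta_0$ is the survival function of $R$, so $U=-\log\Theta_0(R)$ is a unit exponential variable. At $\rho=1$ we have $\mathcal I=U+\mathcal J$, and $e^{-\mathcal J}$ is the derivative of $U$ with respect to $R^2/2$. With $\mu e^\mu=2gR^2$, Laplace's approximation gives
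\[
U\approx\frac{\mu^2+2\mu}{8g}+\frac12\log(1+\mu),\qquad
\mathcal J\approx\mu-\log\Big(1+\frac{2g}{(1+\mu)^2}\Big).
\]
The quoted values follow from (\ref{eq:A}) and the three-point Gauss--Laguerre rule in $U$.

\end{document}
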